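\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\begin{document}
\title{Solutions with torsion in Einstein-Gauss-Bonnet gravity for arbitrary couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Five dimensional Einstein-Gauss-Bonnet gravity is proved to have exact vacuum solutions with torsion whenever the Gauss-Bonnet term is present. No relation among the couplings is needed.

Every theory with two maximally symmetric vacua has a static family given by elementary functions. On open sets of couplings the family contains black holes and a smooth, geodesically complete soliton.

Away from the Chern-Simons point, all solutions with torsion and with spherical, planar or hyperbolic symmetry are determined locally, without assuming staticity. The torsion profile seen by a Dirac field is briefly discussed.
\end{abstract}

\section{Introduction}

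Attempts to go beyond general relativity often involve extra dimensions, and there the Einstein-Hilbert action is only one member of the Lovelock family \cite{Lovelock}. When the vielbein and the spin connection are varied independently, the higher Lovelock terms allow torsion in vacuum. The torsion has to obey severe integrability conditions \cite{TZ}, so it is not obvious that a typical Lovelock theory makes any use of this freedom.

In five dimensions there are three couplings $c_0$, $c_1$, $c_2$, which multiply the cosmological, Einstein and Gauss-Bonnet terms. Guided by an analogy with BPS states, Canfora \cite{Canfora} proposed a totally antisymmetric torsion on a three dimensional factor. This gave an $AdS_2\times S^3$ solution for $c_1^2=12c_0c_2$ \cite{CGW}, and black holes with a half-BPS ground state at the Chern-Simons point $c_1^2=4c_0c_2$ \cite{CGT}. Cvetkovi\'c and Simi\'c later found BTZ black rings for $c_1^2=8c_0c_2$ \cite{CS16} and a static black hole for $c_1^2=12c_0c_2$ \cite{CS18}. Very recently they extended the latter to two-parameter families with spherical, planar and hyperbolic horizons, still for $c_1^2=12c_0c_2$ \cite{CS26}. The spherical sector of the Chern-Simons theory is studied in \cite{SphCS}.

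As far as I know, every earlier solution with torsion requires one of these three tunings. Moreover, Wheeler's analysis of static spherically symmetric fields in arbitrary dimension \cite{Wheeler} has been read as saying that their torsion generically vanishes (see \cite{CGW}).

Here the tuning is removed. The main result is that \textit{for every $c_0$, every $c_1$ and every $c_2\neq0$ there is an explicit real Lorentzian vacuum solution with non-zero torsion}. This cannot be extended further, because for $c_2=0$, $c_1\neq0$ one has Einstein-Cartan theory, whose vacuum solutions are torsion free. For $c_1^2\geq4c_0c_2$ the solutions can be taken static and spherically symmetric. For $c_1^2<4c_0c_2$ this is shown to be impossible, and homogeneous solutions are constructed instead.

The second section recalls the field equations. The third contains the symmetric solutions, their classification and their global properties. The fourth gives the homogeneous solutions and completes the proof of the main result. The fifth deals with the coupling to fermions, and the last one collects the conclusions.

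\section{Short Review of the First Order Equations}

The signature is $(-++++)$, capital indices run from $0$ to $4$, wedge products are understood, and all fields are smooth with invertible vielbein. The action is
\begin{equation}
I=\int\epsilon_{ABCDE}\left(\frac{c_0}{5}e^Ae^Be^Ce^De^E+\frac{c_1}{3}R^{AB}e^Ce^De^E+c_2R^{AB}R^{CD}e^E\right),
\end{equation}
with $R^{AB}=d\omega^{AB}+\omega^A{}_C\,\omega^{CB}$. The torsion is $T^A=De^A$. From now on $c_2\neq0$, and
\begin{equation}
\lambda=\frac{c_1}{2c_2},\qquad
\Delta=\frac{c_1^2-4c_0c_2}{4c_2^2},\qquad
F^{AB}=R^{AB}+\lambda e^Ae^B .
\end{equation}
In this notation the field equations of \cite{Canfora,CGW} are
\begin{equation}
\epsilon_{ABCDE}\left(F^{AB}F^{CD}-\Delta\,e^Ae^Be^Ce^D\right)=0,\qquad
\epsilon_{ABCDE}F^{AB}T^C=0 .
\label{eom}
\end{equation}
Equivalently, for all distinct values of the indices,
\begin{align}
P^{ABCD}&:=F^{AB}F^{CD}-F^{AC}F^{BD}+F^{AD}F^{BC}=3\Delta\,e^Ae^Be^Ce^D,\label{P}\\
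S^{ABC}&:=F^{AB}T^C+F^{BC}T^A+F^{CA}T^B=0 .\label{S}
\end{align}
The maximally symmetric vacua are $T^A=0$, $F^{AB}=\pm\sqrt\Delta\,e^Ae^B$. There are two of them for $\Delta>0$ and none for $\Delta<0$, while $\Delta=0$ is the Chern-Simons point \cite{Chamseddine}. The tuning $c_1^2=12c_0c_2$ is the vanishing of
\begin{equation}
C:=2\lambda^2-3\Delta=\frac{12c_0c_2-c_1^2}{4c_2^2}.
\end{equation}

One known integrability condition \cite{TZ,CS16} will be used. Apply $D$ to the first equation in (\ref{eom}) and use $DF^{AB}=\lambda(T^Ae^B-e^AT^B)$. The term proportional to $\lambda$ vanishes by the second equation, which leaves $\Delta\,\epsilon_{ABCDE}T^Ae^Be^Ce^D=0$. Hence
\begin{equation}
\iota_AT^A=0\qquad\text{if }\Delta\neq0 ,
\label{trace}
\end{equation}
where $\iota_A$ is contraction with the frame vector dual to $e^A$.

\section{Torsion with Maximally Symmetric Orbits}

Let $\Sigma_3$ be a Riemannian space of constant curvature $\gamma=0,\pm1$, with orthonormal coframe $\sigma^i$ and Levi-Civita connection $\hat\omega^{ij}$, where $i,j,k=2,3,4$. A configuration will be called \textit{symmetric} if its metric is
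\[
ds^2=\eta_{ab}\,e^a\otimes e^b+r^2d\Sigma_3^2,\qquad a,b=0,1,
\]
and its torsion is invariant under the orientation preserving local isometries of $\Sigma_3$. Here $e^a$ and $r>0$ live on a two dimensional base $M_2$.

The $SO(3)$ invariant tensors with at most three indices are generated by $\delta_{ij}$ and $\epsilon_{ijk}$. The most general symmetric configuration is therefore
\begin{equation}
e^i=r\sigma^i,\qquad
\omega^{ia}=x^ae^i,\qquad
\omega^{ij}=\hat\omega^{ij}+h\,\epsilon^{ijk}\sigma^k ,
\label{ansatz}
\end{equation}
with an arbitrary connection $\omega^{01}$, vector $x^a$ and function $h$ on $M_2$. The $h$ term is Canfora's ansatz \cite{Canfora}, and the static version of (\ref{ansatz}) appears in \cite{CS18,CS26}.

Let $D$ now denote the covariant derivative on $M_2$, and define
\begin{gather}
x=x_ae^a,\qquad v=d\ln r-x,\qquad
f=\lambda+\frac{\gamma-h^2}{r^2}-x_ax^a,\label{fdef}\\
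B^a=\lambda e^a-Dx^a-x^a(x+v).\label{Bdef}
\end{gather}
The structure equations give
\begin{equation}
\begin{aligned}
T^a&=De^a, & T^i&=v\,e^i-\frac hr\,\epsilon^{ijk}e^je^k,\\
F^{01}&=d\omega^{01}+\lambda e^0e^1, & F^{ai}&=B^ae^i+\frac hr\,x^a\epsilon^{ijk}e^je^k,\\
&& F^{ij}&=f\,e^ie^j+\frac{dh}{r}\,\epsilon^{ijk}e^k .
\end{aligned}
\label{curv}
\end{equation}
Up to rotations, the components of (\ref{P}) and (\ref{S}) are $S^{234}$, $S^{a34}$, $S^{012}$, $P^{a234}$ and $P^{0134}$. Insert (\ref{curv}) and recall that three-forms on $M_2$ vanish. In the same order, one obtains
\begin{align}
d(h^2)&=fr^2v,\label{E1}\\
fT^a&=2B^av,\label{E2}\\
h\left(F^{01}-x^1T^0+x^0T^1\right)&=0,\label{E3}\\
fB^a+x^a\,\frac{d(h^2)}{r^2}&=\Delta\,e^a,\label{E4}\\
fF^{01}+2B^0B^1&=3\Delta\,e^0e^1 .\label{E5}
\end{align}
These five equations are equivalent to the full field equations for symmetric configurations.

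\subsection{The non-Chern-Simons case}

Suppose that $\Delta\geq0$, and look for solutions in which $f$ is one of the two constants
\begin{equation}
f=\pm\sqrt{2\Delta/3},\qquad\text{with}\qquad m:=\lambda-\tfrac32f .
\label{fm}
\end{equation}
Consider the system
\begin{equation}
\begin{aligned}
Dx^a&=me^a-x^ax, & T^a&=3e^av,\\
F^{01}&=3(x^1e^0-x^0e^1)\,v,\qquad & d(h^2)&=fr^2v .
\end{aligned}
\label{core}
\end{equation}
Its first equation says that $B^a=\frac32fe^a-x^av$, so that
\[
2B^av=3fe^av,\qquad
2B^0B^1=\tfrac92f^2e^0e^1-3f(x^1e^0-x^0e^1)\,v .
\]
With $\Delta=\frac32f^2$, substitution shows that (\ref{core}) implies all of (\ref{E1})--(\ref{E5}). No condition on the couplings arises.

The system (\ref{core}) can be solved in closed form. Choose a sign $\varepsilon=\pm1$ and a constant $\rho>0$. For $R>0$ put
\[
w=\tfrac12\varepsilon fR^2,\qquad W=\varepsilon+mR^2 .
\]
Use the null frame $e^\pm=(e^1\pm e^0)/\sqrt2$, and define $x^\pm$ in the same way. Then
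\[
e^0e^1=e^+e^-,\qquad x=x^+e^-+x^-e^+,\qquad Dx^\pm=dx^\pm\pm\omega^{01}x^\pm .
\]
In coordinates $(u,R)$ the solution is
\begin{equation}
\begin{gathered}
e^+=\exp(-\tfrac32w)\,du,\qquad e^-=dR-\tfrac12We^+,\qquad \omega^{01}=mR\,e^+,\\
x^+=\frac1R,\qquad x^-=\frac{W}{2R},\qquad r=\rho R\exp(\tfrac12w),\\
h^2=\gamma-\varepsilon\rho^2(1-w)\exp(w).
\end{gathered}
\label{sol}
\end{equation}

To check it, note first that
\[
x=\frac{dR}{R},\qquad x_ax^a=\frac{W}{R^2},\qquad v=\tfrac12dw=w\,x .
\]
The function defined in (\ref{fdef}) then equals $\lambda-m-\varepsilon w/R^2$, which is indeed the constant $f$. Next,
\begin{align*}
Dx^+&=-\frac{dR}{R^2}+me^+=me^+-x^+x,\\
Dx^-&=\Big(\frac m2-\frac{\varepsilon}{2R^2}\Big)dR-\frac{mW}{2}e^+=me^--x^-x,\\
T^+&=de^+=3e^+v,\qquad T^-=-\tfrac12W\,de^+=3e^-v,\\
d(h^2)&=\varepsilon\rho^2w\exp(w)\,dw=fr^2v .
\end{align*}
Finally, $d\omega^{01}=m(3w-1)e^0e^1$, so $F^{01}=(\frac32f+3mw)e^0e^1$. This agrees with
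\[
3(x^1e^0-x^0e^1)\,v=3w\,x_ax^a\,e^0e^1 ,
\]
and (\ref{core}) is verified.

Where $W\neq0$, the coordinate $t$ defined by $dt=du-\exp(\frac32w)\,dR/W$ makes the metric diagonal. The result is the following.

\medskip
\noindent\textit{For all couplings with $c_1^2\geq4c_0c_2$, and for both signs in (\ref{fm}), the fields}
\begin{gather}
ds^2=-W\exp(-3w)\,dt^2+\frac{dR^2}{W}+\rho^2R^2\exp(w)\,d\Sigma_3^2,\label{metric}\\
T^a=\tfrac32\,e^a\,dw,\qquad
T^i=\tfrac12\,dw\,e^i-\frac hr\,\epsilon^{ijk}e^je^k,\label{torsion}
\end{gather}
\textit{with $r$ and $h$ as in (\ref{sol}), solve the vacuum equations wherever $h$ is real and smooth.}
\medskip

The reality condition can always be met. Since $(1-w)\exp(w)\leq1$, the choice $\gamma=\varepsilon=1$, $\rho<1$ gives $h^2>0$ for all $R$. The torsion is then nowhere zero.

\subsection{A Birkhoff theorem with torsion}

At $c_1^2=12c_0c_2$, $c_1\neq0$, there is a second family. One of the signs in (\ref{fm}) then gives $f=2\lambda/3$ and $m=0$. Take any Lorentzian zweibein $\tilde e^a$, with Levi-Civita connection $\tilde\omega^{01}$, whose curvature $d\tilde\omega^{01}=\tilde K\tilde e^0\tilde e^1$ satisfies $\lambda\tilde K<0$. Set
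\begin{equation}
r^6=-\frac{\lambda}{\tilde K},\quad
e^a=\frac{\tilde e^a}{r^3},\quad
\omega^{01}=\tilde\omega^{01},\quad
x^a=0,\quad
h^2=\gamma+\frac{\lambda r^2}{3}.
\label{tuned}
\end{equation}
Here $v=d\ln r$, $T^a=3e^av$ and $F^{01}=0$. Thus (\ref{core}) holds wherever $h$ is real and smooth.

Constant $\tilde K$ gives the product solutions of \cite{Canfora,CGW}. Imposing staticity and $-g_{tt}=1/g_{rr}$ gives
\[
-g_{tt}=\tfrac14\lambda r^2+b_1r+b_2r^{-6}
\]
with constants $b_1$, $b_2$. These are the black holes of \cite{CS18,CS26}. In general (\ref{tuned}) contains an arbitrary two dimensional metric, subject only to inequalities, and it need not be stationary. (Solutions with undetermined functions were also met in \cite{Wheeler}.)

There is nothing else.

\medskip
\noindent\textit{Let $\Delta\neq0$, and let $O\subset M_2$ be the open set on which the torsion of a symmetric solution is non-zero. Then $f^2=2\Delta/3$ on $O$. In particular, $O$ is empty if $\Delta<0$. Near each point of a dense open subset of $O$, the solution is either (\ref{sol}) or (\ref{tuned}), up to a choice of coordinates and frame. The second case requires $c_1^2=12c_0c_2$.}
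\medskip

The proof has two steps.

\textit{Step 1: the system (\ref{core}) is necessary.} By (\ref{E1}), equation (\ref{E4}) reads $f(B^a+x^av)=\Delta e^a$. So $f$ never vanishes, and (\ref{E4}), (\ref{E2}) and (\ref{E5}) become
\begin{gather}
Dx^a=\Big(\lambda-\frac\Delta f\Big)e^a-x^ax,\qquad
T^a=\frac{2\Delta}{f^2}\,e^av,\label{red1}\\
fF^{01}=\Big(3\Delta-\frac{2\Delta^2}{f^2}\Big)e^0e^1+\frac{2\Delta}{f}(x^1e^0-x^0e^1)\,v .\label{red2}
\end{gather}
Since $\iota_a(e^av)=v$ and $\iota_iT^i=-3v$, the trace condition (\ref{trace}) is
\[
\left(\frac{2\Delta}{f^2}-3\right)v=0 .
\]
Hence $f^2=2\Delta/3$ wherever $v\neq0$.

On an open subset of $O$ where $v$ vanishes identically, (\ref{red1}) gives $T^a=0$. The torsion is non-zero there, so $h\neq0$. Then (\ref{E3}) gives $F^{01}=0$, and (\ref{red2}) again gives $f^2=2\Delta/3$.

These two kinds of points together are dense in $O$, so the relation holds on all of $O$ by continuity. Therefore $f$ is locally constant on $O$, and (\ref{E1}), (\ref{red1}), (\ref{red2}) reduce to (\ref{core}).

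\textit{Step 2: integration of (\ref{core}).} Put $y=x_ax^a-m$. The first equation of (\ref{core}) and the definition of $f$ give
\[
dy=-2y\,x,\qquad h^2=\gamma+r^2\left(\tfrac12f-y\right).
\]
Differentiating the second relation, with $d\ln r=x+v$, yields $d(h^2)=r^2(fx+fv-2yv)$. The last equation of (\ref{core}) is therefore
\begin{equation}
f\,x=2y\,v .
\label{key}
\end{equation}

Consider first a point of $O$ where the one-form $x$ is non-zero (it may be null). By (\ref{key}), $y\neq0$ nearby, and one can write $y=\varepsilon/R^2$. Then $dy=-2yx$ gives $x=dR/R$, and (\ref{key}) gives $v=\frac12dw$. Integrating $d\ln r=x+v$ yields the function $r$ of (\ref{sol}), and $h^2$ follows.

At least one of $x^\pm$ is non-zero, so an $O(1,1)$ transformation of the frame sets $x^+=1/R$. The equation for $Dx^+$ then gives $\omega^{01}=mRe^+$. The equation $T^+=3e^+v$ becomes $d[\exp(\frac32w)e^+]=0$, which defines $u$ locally. The relations $2x^+x^-=m+y$ and $x=dR/R$ fix $x^-$ and $e^-$. Since $e^+e^-\neq0$, the functions $(u,R)$ are coordinates. This is (\ref{sol}).

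Consider next an open subset of $O$ where $x$ vanishes identically. The equation for $Dx^a$ forces $m=0$. So $f=2\lambda/3$, $\lambda\neq0$ and $C=0$. Now $v=d\ln r$, and $T^a=3e^av$ says that $D(r^3e^a)=0$. Thus $\omega^{01}$ is the Levi-Civita connection of $\tilde e^a=r^3e^a$. The equation $F^{01}=0$ gives $\tilde Kr^6=-\lambda$, and (\ref{fdef}) gives $h^2$. This is (\ref{tuned}).

The two cases cover a dense open subset of $O$, which completes the proof.

\medskip
For generic couplings, then, the extra Killing vector of the torsion free Birkhoff theorem \cite{Zegers} is still present. However, the Boulware-Deser metric \cite{BD} is no longer the only possibility.

The theorem also implies that \textit{symmetric torsion cannot be hair on a vacuum asymptotic region}. The vacua have $f^2=\Delta$, whereas torsion requires $f^2=2\Delta/3$. So the torsion vanishes identically wherever the curvature $R^{AB}$ is close enough to a vacuum value.

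\subsection{The Chern-Simons case}

When $\Delta=0$ one has $f=w=0$ and $m=\lambda$, and $h$ is constant. With $r=\rho R$ and $\mu=-\varepsilon\rho^2$, after a rescaling of $t$, the solution (\ref{metric}), (\ref{torsion}) becomes
\begin{gather*}
ds^2=-(\lambda r^2-\mu)\,dt^2+\frac{dr^2}{\lambda r^2-\mu}+r^2d\Sigma_3^2,\\
T^i=-\frac hr\,\epsilon^{ijk}e^je^k,\qquad h^2=\gamma+\mu .
\end{gather*}
For $\lambda,\mu>0$ these are among the black holes of \cite{Canfora,CGT}. The limit $\mu\to0$ with $\gamma=1$ is the half-BPS ground state found there. The black holes with $h^2=\gamma+\mu$ thus continue analytically, in the parameter $f$, away from the Chern-Simons point.

\subsection{Solitons and black holes}

Let $\Delta>0$ and take $\gamma=\varepsilon=\rho=1$. Then
\[
h^2=1-(1-w)\exp(w)=w^2\int_0^1s\exp(sw)\,ds ,
\]
and the integral is positive for every real $w$. Choosing the root that is analytic in $w$ gives
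\begin{equation}
\begin{gathered}
ds^2=-(1+mR^2)\exp\left(-\tfrac32fR^2\right)dt^2+\frac{dR^2}{1+mR^2}+R^2\exp\left(\tfrac12fR^2\right)d\Omega_3^2,\\
h=w\left(\int_0^1s\exp(sw)\,ds\right)^{1/2},\qquad w=\tfrac12fR^2 .
\end{gathered}
\label{soliton}
\end{equation}

\noindent\textit{The metric and the torsion of (\ref{soliton}) are real analytic at $R=0$. If $m\geq0$ they are real analytic on all of $\mathbb R^5$. If in addition $f<0$, the metric is geodesically complete.}
\medskip

To prove this, introduce Cartesian coordinates $z\in\mathbb R^4$ with $|z|=R$. The spatial metric is
\[
\exp(w)\,dz\cdot dz+\frac{(1+mR^2)^{-1}-\exp(w)}{R^2}\,(z\cdot dz)^2 .
\]
Its coefficients are analytic functions of $R^2$ wherever $1+mR^2>0$, and so is $g_{tt}$.

The torsion is a sum of two parts. The first is $-3v\,e^0$ in the time direction and $v\,e^I$ in each of the four space directions, with $v=\frac12f\,z\cdot dz$. It is analytic. The second is totally antisymmetric and is determined by the three-form
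\[
e_iT^i=-6hr^2\sigma^2\sigma^3\sigma^4=-6\,\frac{h}{R^2}\,\exp(w)\;\iota_{z\cdot\partial_z}d^4z .
\]
This is analytic because $h/R^2$ is an analytic function of $R^2$.

Now let $m\geq0$ and $f<0$, so that $N^2:=-g_{tt}\geq1$. The spatial slices are complete, because $\int^\infty dR/\sqrt{1+mR^2}$ diverges. Along a geodesic with squared norm $\kappa$, the energy $E=N^2\dot t$ is constant. Hence $|\dot t|\leq|E|$, and the squared spatial speed $\kappa+E^2/N^2$ is bounded. On a finite affine interval the geodesic and its tangent therefore stay in a compact set, and the geodesic can be prolonged. This proves completeness.

For the negative root $f$, the condition $m\geq0$ holds exactly when $c_1/c_2\geq0$ or $c_1^2\geq12c_0c_2$. In particular, the complete soliton exists in every theory with $c_0=0$ and $c_1\neq0$, for either sign of the Gauss-Bonnet coupling. Its far region is unusual. The orbits shrink as $R\to\infty$, and the Riemannian curvature, although finite at each point, is unbounded. When $m<0$, the regular centre is instead surrounded by a cosmological horizon at $R^2=-1/m$.

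Black holes are obtained with $\varepsilon=-1$, $\gamma=0,1$, $f>0$ and $m>0$. The last two conditions can be met precisely on the open set
\[
c_1/c_2>0,\qquad 4c_0c_2<c_1^2<12c_0c_2 .
\]
The solution is
\begin{equation}
\begin{gathered}
ds^2=-(mR^2-1)\exp\left(\tfrac32fR^2\right)dt^2+\frac{dR^2}{mR^2-1}+\rho^2R^2\exp\left(-\tfrac12fR^2\right)d\Sigma_3^2,\\
h^2=\gamma+\rho^2\left(1+\tfrac12fR^2\right)\exp\left(-\tfrac12fR^2\right)>0 .
\end{gathered}
\end{equation}
In the frame (\ref{sol}), the vielbein and the connection are smooth for all $R>0$. In particular they are smooth across the non-degenerate Killing horizon $R=1/\sqrt m$.

Inside the horizon $g^{RR}=W<0$. With $-\partial_R$ future directed, no causal curve can leave this region, which contains the singularity $R=0$ where $h/r$ diverges. Outside, radial light rays have affine parameter $\int\exp(\frac34fR^2)\,dR$, so $R=\infty$ is infinitely far away. The term black hole is meant in this causal sense. As the theorem above requires, the exterior does not approach either vacuum.

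\subsection{A physical interpretation}

Equation (\ref{key}) explains the tunings of the earlier symmetric solutions. The one-form $x$ is the expansion of the orbits as measured by the connection. The one-form $v$ is the difference between the metric expansion and $x$.

The solutions of \cite{CGW,CS18,CS26} have $x=0$, which forces $c_1^2=12c_0c_2$. A purely antisymmetric torsion has $v=0$. For $\Delta\neq0$, equation (\ref{key}) then gives $x=0$ and the same tuning, so the only other option is the Chern-Simons theory. For generic couplings, both one-forms must be present, in the ratio fixed by (\ref{key}).

The antisymmetric part is nevertheless essential. If $h\equiv0$ and $\Delta\neq0$, then (\ref{E1}) and (\ref{red1}) make the whole torsion vanish. An invariant $\epsilon_{ijk}$ exists only on three dimensional orbits, so the new branch is a peculiarity of five dimensions.

\section{Torsion for Every Value of the Couplings}

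For $\Delta<0$ the symmetry has to be lowered. Consider a line or circle bundle over the product of a Lorentzian surface (frame $e^0,e^1$) and a Riemannian surface (frame $e^2,e^3$). The surfaces have constant curvatures $K_1$, $K_2$ and Levi-Civita connections $\hat\omega^{01}$, $\hat\omega^{23}$. Such fibrations are familiar, without torsion, from near-horizon geometries \cite{KL}, and related bundles appear in metric Lovelock gravity \cite{Corral}.

Write $\Omega_1=e^0e^1$ and $\Omega_2=e^2e^3$, and take $e^4=d\psi+\mathcal A$ with
\[
de^4=2p_1\Omega_1+2p_2\Omega_2 .
\]
Locally such an $\mathcal A$ exists for any constants $p_1$, $p_2$. The non-zero components of the connection are chosen to be
\begin{equation}
\begin{aligned}
\omega^{01}&=\hat\omega^{01}+\alpha_1e^4, & \omega^{04}&=s_1e^1, & \omega^{14}&=s_1e^0,\\
\omega^{23}&=\hat\omega^{23}-\alpha_2e^4, & \omega^{24}&=-s_2e^3, & \omega^{34}&=s_2e^2,
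\end{aligned}
\label{hom}
\end{equation}
with constants $\alpha_1,\alpha_2,s_1,s_2$. The configuration is locally homogeneous. It is invariant under boosts of $(e^0,e^1)$ and rotations of $(e^2,e^3)$.

The torsion is
\begin{gather*}
T^0=(s_1-\alpha_1)e^1e^4,\qquad T^1=(s_1-\alpha_1)e^0e^4,\\
T^2=(\alpha_2-s_2)e^3e^4,\qquad T^3=(s_2-\alpha_2)e^2e^4,\\
T^4=2(p_1-s_1)\Omega_1+2(p_2-s_2)\Omega_2 .
\end{gather*}
Introduce the abbreviations
\begin{align*}
f_1&=\lambda+K_1+2\alpha_1p_1+s_1^2, & X&=\lambda-\alpha_1s_1,\\
f_2&=\lambda+K_2-2\alpha_2p_2-s_2^2, & Y&=\lambda+\alpha_2s_2 .
\end{align*}
Because $K_1$ and $K_2$ are free, $f_1$ and $f_2$ can be used as unknowns in their place. The curvature is
\begin{align*}
F^{01}&=f_1\Omega_1+2\alpha_1p_2\Omega_2, & F^{23}&=f_2\Omega_2-2\alpha_2p_1\Omega_1,\\
F^{04}&=Xe^0e^4,\quad F^{14}=Xe^1e^4, & F^{24}&=Ye^2e^4,\quad F^{34}=Ye^3e^4,\\
F^{02}&=\lambda e^0e^2+s_1s_2e^1e^3, & F^{03}&=\lambda e^0e^3-s_1s_2e^1e^2,\\
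F^{12}&=\lambda e^1e^2+s_1s_2e^0e^3, & F^{13}&=\lambda e^1e^3-s_1s_2e^0e^2 .
\end{align*}

The component $S^{024}$ vanishes identically. The components $S^{234}$, $S^{014}$, $S^{023}$, $S^{012}$, $P^{0234}$, $P^{0124}$ and $P^{0123}$ give, in this order,
\begin{gather}
f_2(p_1-s_1)=2\alpha_2p_1(p_2-s_2),\qquad f_1(p_2-s_2)=-2\alpha_1p_2(p_1-s_1),\label{H1}\\
f_2(s_1-\alpha_1)=2s_1s_2(s_2-\alpha_2),\qquad f_1(s_2-\alpha_2)=-2s_1s_2(s_1-\alpha_1),\label{H2}\\
Xf_2+2\lambda Y=3\Delta,\qquad Yf_1+2\lambda X=3\Delta,\label{H3}\\
f_1f_2-4\alpha_1\alpha_2p_1p_2-2s_1^2s_2^2+C=0 .\label{H4}
\end{gather}
All the other components follow from these by the boost and the rotation.

\subsection{The case with an Einstein term}

Let $\lambda\neq0$ and $\Delta\neq0$, with either sign of $\Delta$. Set $\alpha_1=s_1$ and $\alpha_2=s_2$, which solves (\ref{H2}). Choose any number $n>\frac52|C|$, and put
\begin{equation}
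Z=\frac{6\Delta\,(C+2n)}{5C-2n}\neq0 .
\label{Z}
\end{equation}
Define $s_1,s_2>0$ by
\[
s_1^2s_2^2=n,\qquad \lambda\,(s_2^2-s_1^2)=Z-\lambda^2+n .
\]
This is always possible, since two positive numbers can have any given positive product and any given difference. It follows that
\[
XY=Z,\qquad \lambda(X+Y)=\lambda^2+Z+n .
\]
In particular $X$ and $Y$ are non-zero, and one can set
\begin{equation}
f_1=\frac{3\Delta-2\lambda X}{Y},\quad
f_2=\frac{3\Delta-2\lambda Y}{X},\quad
p_1=-\frac{Xf_2}{2s_1Y},\quad
p_2=\frac{Yf_1}{2s_2X}.
\label{homsol}
\end{equation}

Equations (\ref{H3}) hold by construction. From (\ref{homsol}) one finds
\[
p_1-s_1=\frac{2Z-3\Delta}{2s_1Y},\qquad
p_2-s_2=-\frac{2Z-3\Delta}{2s_2X},
\]
and both equations (\ref{H1}) follow on substitution.

Since $4s_1s_2p_1p_2=-f_1f_2$, equation (\ref{H4}) becomes $2f_1f_2-2n+C=0$. Now
\[
Zf_1f_2=9\Delta^2-6\Delta\lambda(X+Y)+4\lambda^2Z=2CZ-3\Delta(C+2n).
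\]
Therefore
\[
Z\,(2f_1f_2-2n+C)=(5C-2n)Z-6\Delta(C+2n),
\]
which vanishes by (\ref{Z}). All the field equations are satisfied.

The torsion is non-zero, because
\[
2Z-3\Delta=\frac{3\Delta\,(10n-C)}{5C-2n}\neq0 .
\]
Thus \textit{every non-Chern-Simons theory with $c_1c_2\neq0$ has a one-parameter family of locally homogeneous vacuum solutions with torsion}.

\subsection{The case without an Einstein term}

It remains to treat $\lambda=0$ with $\Delta<0$, so that $C=-3\Delta>0$. Choose real $s_1,s_2$ with $10s_1^2s_2^2=C$, and set
\[
\alpha_1=5s_1,\quad \alpha_2=5s_2,\quad p_1=\frac{s_1}{5},\quad p_2=\frac{s_2}{5},\quad f_1=-2s_1^2,\quad f_2=2s_2^2 .
\]
Equations (\ref{H1}) and (\ref{H2}) hold identically. Each of (\ref{H3}) and (\ref{H4}) reduces to $10s_1^2s_2^2=C$. The torsion is non-zero, since $\alpha_1\neq s_1$. Here $K_1=-5s_1^2$ and $K_2=5s_2^2$, so the base is $AdS_2\times S^2$.

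The family (\ref{sol}) covers $\Delta\geq0$, and the two families of this section cover $\Delta<0$. The main result stated in the Introduction is therefore proved.

\section{Observable effects}

In \cite{Canfora} the estimate of the effect of torsion on neutrinos was hindered by the freedom of the Chern-Simons theory, which leaves the torsion profile undetermined. For the soliton (\ref{soliton}), the couplings and the choice of root $f$ fix the profile, up to orientation.

A minimally coupled test spinor feels only the trace and the totally antisymmetric part of the torsion. The trace vanishes by (\ref{trace}). From (\ref{ansatz}), the Dirac operator is then the Riemannian one plus
\[
\frac{h}{4r}\,\epsilon^{ijk}\Gamma_k\Gamma_{ij}=\frac{3h}{2r}\,\Gamma_2\Gamma_3\Gamma_4 .
\]
This term combines with the Dirac operator of the unit three-sphere, whose eigenvalues are $\pm(\ell+\frac32)$ with $\ell=0,1,2,\dots$ \cite{CH}. For a suitable orientation, the angular eigenvalue in the radial equation is replaced according to
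\[
\pm\left(\ell+\tfrac32\right)\;\longrightarrow\;\pm\left(\ell+\tfrac32\right)+\tfrac32\,h(R).
\]
The two polarizations therefore see different centrifugal barriers.

On the complete soliton, $|h|$ grows monotonically from $0$ at the centre to $1$ at infinity. The limiting value corresponds to the parallelized sphere of \cite{CGT}. No phenomenological estimate is attempted here.

\section{Conclusion}

Vacuum torsion in five dimensional Lovelock gravity needs no tuning of the couplings: the presence of the Gauss-Bonnet term is enough.

When the theory has two maximally symmetric vacua, the elementary family (\ref{metric}), (\ref{torsion}) exists. It contains a complete soliton and black holes on open sets of couplings. Together with (\ref{tuned}), it exhausts the symmetric solutions with torsion away from the Chern-Simons point. When the theory has no maximally symmetric vacuum, torsion is carried by the homogeneous solutions (\ref{hom}).

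The symmetric solutions cannot approach a vacuum at infinity. Whether less symmetric ones can do so is left open, as are the stability and the conserved charges of the new solutions.

\begin{thebibliography}{99}

\bibitem{Lovelock} D. Lovelock, \textit{The Einstein tensor and its generalizations}, J. Math. Phys. \textbf{12} (1971) 498.

\bibitem{TZ} R. Troncoso and J. Zanelli, \textit{Higher dimensional gravity, propagating torsion and AdS gauge invariance}, Class. Quantum Grav. \textbf{17} (2000) 4451, hep-th/9907109.

\bibitem{Canfora} F. Canfora, \textit{Some solutions with torsion in Chern-Simons gravity and observable effects}, arXiv:0706.3538.

\bibitem{CGW} F. Canfora, A. Giacomini and S. Willison, \textit{Some exact solutions with torsion in 5-D Einstein-Gauss-Bonnet gravity}, Phys. Rev. D \textbf{76} (2007) 044021, arXiv:0706.2891.

\bibitem{CGT} F. Canfora, A. Giacomini and R. Troncoso, \textit{Black holes, parallelizable horizons and half-BPS states for the Einstein-Gauss-Bonnet theory in five dimensions}, Phys. Rev. D \textbf{77} (2008) 024002, arXiv:0707.1056.

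\bibitem{CS16} B. Cvetkovi\'c and D. Simi\'c, \textit{5D Lovelock gravity: new exact solutions with torsion}, Phys. Rev. D \textbf{94} (2016) 084037, arXiv:1608.07976.

\bibitem{CS18} B. Cvetkovi\'c and D. Simi\'c, \textit{A black hole with torsion in 5D Lovelock gravity}, Class. Quantum Grav. \textbf{35} (2018) 055005, arXiv:1707.01258.

\bibitem{CS26} B. Cvetkovi\'c and D. Simi\'c, \textit{Maximally symmetric black holes with torsion in Lovelock gravity}, arXiv:2610.10348.

\bibitem{SphCS} \textit{Spherical reduction of five-dimensional Chern-Simons gravity with torsion: black holes, cosmology, and semiclassical backreaction}, arXiv:2612.51198.

\bibitem{Wheeler} J. T. Wheeler, \textit{Symmetric solutions to the maximally Gauss-Bonnet extended Einstein equations}, Nucl. Phys. B \textbf{273} (1986) 732.

\bibitem{Chamseddine} A. H. Chamseddine, Phys. Lett. B \textbf{233} (1989) 291.

\bibitem{Zegers} R. Zegers, \textit{Birkhoff's theorem in Lovelock gravity}, J. Math. Phys. \textbf{46} (2005) 072502, gr-qc/0505016.

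\bibitem{BD} D. G. Boulware and S. Deser, \textit{String-generated gravity models}, Phys. Rev. Lett. \textbf{55} (1985) 2656.

\bibitem{KL} H. K. Kunduri and J. Lucietti, \textit{Classification of near-horizon geometries of extremal black holes}, Living Rev. Relativity \textbf{16} (2013) 8.

\bibitem{Corral} C. Corral, B. Diez, D. Flores-Alfonso, N. Merino and L. Sanhueza, \textit{Inhomogeneous metrics on complex bundles in Lovelock gravity}, Phys. Rev. D \textbf{111} (2025) 124016, arXiv:2504.11562.

\bibitem{CH} R. Camporesi and A. Higuchi, \textit{On the eigenfunctions of the Dirac operator on spheres and real hyperbolic spaces}, J. Geom. Phys. \textbf{20} (1996) 1.

\end{thebibliography}

\end{document}
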